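\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}_L}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\ip}[2]{\left\langle #1,#2 \right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short construction for the stochastic thin-film equation]{The stochastic thin-film equation: a short construction of nonnegative martingale solutions}
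\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gess and Gnann that the one-dimensional thin-film equation with quadratic mobility and Stratonovich noise has a nonnegative martingale solution for every nonnegative initial datum in $H^1$. The hypotheses and the moment bounds are unchanged. The mobility is set to zero for negative heights, and the solution is obtained in a single limit from Fourier--Galerkin approximations, which may change sign. The limit is nonnegative because its flux vanishes wherever it is negative. The proof uses no time splitting, parabolic regularization, or entropy estimate, and no existence theorem for a partial differential equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
Let $T,L\in(0,\infty)$ and $\TT:=\R/L\Z$. We study the stochastic thin-film equation
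\begin{equation}\label{stfe}
\dd u=-\partial_x\left(u^2\partial_x^3u\right)\dd t+\partial_x\left(u\circ\dd W\right)\quad\text{in}\quad Q_T:=[0,T]\times\TT
\end{equation}
with a nonnegative initial datum $u_0\in H^1(\TT)$, which may vanish on a set of positive measure. The unknown $u$ is the thickness of a liquid film on a substrate with Navier slip. The spatially colored Wiener process $W$ models thermal fluctuations and acts in the Stratonovich sense. Models of this kind were proposed by Davidovitch, Moro, and Stone \cite{DMS} and by Gr\"un, Mecke, and Rauscher \cite{GMR}.

Gess and Gnann \cite[Theorem~1.2]{GG} proved that \eqref{stfe} has a nonnegative martingale solution. We reprove their result (cf.~Theorem~\ref{th:main} below) by applying the Galerkin method directly to the degenerate equation
\begin{equation}\label{stfe_plus}
\dd u=-\partial_x\left((u^+)^2\partial_x^3u\right)\dd t+\partial_x\left(u\circ\dd W\right),\quad\text{where}\quad u^+:=\max\{u,0\}.
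\end{equation}
On the set $\{u<0\}$, equation \eqref{stfe_plus} is a linear transport equation, and transport creates no negative mass. Thus every sufficiently integrable weak solution of \eqref{stfe_plus} with $u_0\ge0$ is nonnegative, however it was constructed, and therefore solves \eqref{stfe}.

\subsection{Earlier constructions}\label{sec:earlier}
Fourth-order equations have no comparison principle, and the previous constructions that we know of use approximations designed to control the sign. Fischer and Gr\"un \cite{FG}, who obtained the first existence result, treat It\^o noise by means of a singular interface potential and a discretization compatible with an entropy estimate. Well-posedness in the presence of such a potential is due to Agresti and Sauerbrey \cite{AS}.

The proof in \cite{GG} alternates between two evolutions that both preserve nonnegativity. One is the deterministic thin-film flow, whose existence theory is imported from \cite{BF,BBD,BP}. The other is a stochastic transport equation, which is solved by vanishing viscosity. The pieces are joined in vector-valued Besov spaces, and the time step is sent to zero using Jakubowski's representation theorem. Sauerbrey \cite{S} extended this method to two dimensions, noting in \cite[\S1.3]{S} that the available nonlinear regularizations would lead to a longer proof. Splitting is also used in the recent work \cite{KMMS} on a related equation.

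Gr\"un and Klein \cite{GK} construct solutions of \eqref{stfe} from the positive solutions of \cite{FG} by removing the potential. Their $\alpha$-entropy estimates also give a zero contact angle. For nonlinear noise and almost everywhere positive data, Dareiotis, Gess, Gnann, and Gr\"un \cite{DGGG} combine a Galerkin scheme with a nondegenerate mobility and a cut-off. They remove the three approximations in turn and obtain the sign from an entropy estimate; see \cite{DGGS} for data without full support.

The ingredients of our proof have the following origins. The scheme is closest to that of \cite[\S3]{DGGG}, but has neither the regularization nor the cut-off. The device of extending the mobility by zero and reading off the sign from the limit equation goes back, to our knowledge, to Yin's work \cite{Y} on the deterministic Cahn--Hilliard equation; see also \cite{YL}. It\^o's formula for a function of the negative part is the usual route to maximum principles for second-order SPDEs, cf.~\cite{K} and \cite[Proposition~3.3]{GG}. The flux is identified as by Bernis and Friedman \cite{BF}, and the stochastic integral by Skorokhod's method of Riemann sums \cite{Sk}. The cancellation in the energy estimate is that of \cite[Lemma~A.3]{GG} and is familiar from linear degenerate SPDEs \cite{GGK}. Our contribution is the observation that, after the passage to \eqref{stfe_plus}, one finite-dimensional approximation and its energy estimate suffice. All of these steps are proved below. The probabilistic results taken as known are basic It\^o calculus and the classical Theorem~\ref{th:classical}.

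\subsection{Weak formulation and main result}
Put $\xi_k:=2\pi k/L$, and let $(e_k)_{k\in\Z}$ be the orthonormal basis of $L^2(\TT)$ given by $e_0:=L^{-1/2}$, $e_k(x):=\sqrt{2/L}\cos(\xi_kx)$ for $k>0$, and $e_k(x):=\sqrt{2/L}\sin(\xi_kx)$ for $k<0$. As in \cite{GG}, the noise is
\begin{equation}\label{noise}
W=\sum_{k\in\Z}\sigma_k\beta^k,\quad\text{where}\quad\sigma_k:=\frac{\lambda_ke_k}{\sqrt{1+\xi_k^2+\xi_k^4}},\quad\lambda_k\ge0,\quad\sum_{k\in\Z}\lambda_k^2<\infty,
\end{equation}
and $\beta=(\beta^k)_{k\in\Z}$ is a family of independent standard Wiener processes. All we need to know about the functions $\sigma_k$ is that
\begin{equation}\label{sigma}
\norm{\partial_x^i\sigma_k}_\infty\norm{\partial_x^j\sigma_k}_\infty\le\tfrac2L\lambda_k^2\quad\text{for}\quad i+j\le4.
\end{equation}
We introduce the linear operators
\[
B_kv:=\partial_x(\sigma_kv)\quad\text{and}\quad Kv:=\frac12\sum_{k\in\Z}\sigma_kB_kv,
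\]
which by \eqref{sigma} satisfy
\begin{equation}\label{bounded}
\norm{Kv}_2^2+\sum_{k\in\Z}\norm{B_kv}_2^2\le C\norm{v}_{1,2}^2.
\end{equation}
The It\^o correction in \eqref{stfe} is $\frac12\sum_kB_k^2u=\partial_xKu$. For a continuous function $v$ on $Q_T$ we set
\[
S(v):=\sup_{t\in[0,T]}\norm{v(t)}_{1,2},\qquad J(v):=\ind_{\{v>0\}}v^2\partial_x^3v,\qquad D(v):=\iint_{\{v>0\}}v^2(\partial_x^3v)^2\,\dd x\,\dd t.
\]
The flux $J(v)$ and the dissipation $D(v)$ are defined whenever the distribution $\partial_x^3v$ is locally integrable on $\{v>0\}$. We do not assume $v\ge0$ here, so $J$ is the flux of \eqref{stfe_plus}. By Sobolev embedding,
\begin{equation}\label{flux_bound}
\norm{J(v)}_{L^2(Q_T)}\le C\,S(v)\,D(v)^{\frac12}.
\end{equation}

\begin{definition}\label{def:solution}
A martingale solution of \eqref{stfe} with initial datum $u_0$ consists of a probability space $(\tilde\Omega,\tilde\cF,\tilde\PP)$ with a complete and right-continuous filtration $(\tilde\cF_t)_{t\in[0,T]}$, independent standard $(\tilde\cF_t)$-Wiener processes $(\tilde\beta^k)_{k\in\Z}$, and an adapted process $\tilde u$ with the following properties.
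\begin{enumerate}
\item[(i)] The paths of $\tilde u$ are bounded and weakly continuous in $H^1(\TT)$.
\item[(ii)] The distributional derivative $\partial_x^3\tilde u$ is adapted. Almost surely, $\partial_x^3\tilde u\in L^2(\{\tilde u>r\})$ for all $r>0$ and $J(\tilde u)\in L^2(Q_T)$.
\item[(iii)] Almost surely, for all $t\in[0,T]$ and $\varphi\in C^\infty(\TT)$,
\begin{equation}\label{weak}
(\tilde u(t)-u_0,\varphi)_2=\int_0^t\left(J(\tilde u)-K\tilde u,\partial_x\varphi\right)_2\dd s-\sum_{k\in\Z}\int_0^t(\sigma_k\tilde u,\partial_x\varphi)_2\,\dd\tilde\beta^k.
\end{equation}
\end{enumerate}
\end{definition}

Restricted to the time interval $[0,T)$, this is the notion of \cite[Definition~1.1]{GG}.

\begin{theorem}[Gess and Gnann \cite{GG}]\label{th:main}
Let $W$ be as in \eqref{noise}. For every nonnegative $u_0\in H^1(\TT)$, equation \eqref{stfe} has a martingale solution on $\tilde\Omega=[0,1]$ such that $\tilde u\ge0$ in $Q_T$, almost surely, and
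\begin{equation}\label{main_estimate}
\tilde\EE\Big[\sup_{t\in[0,T]}\norm{\tilde u(t)}_{1,2}^p+D(\tilde u)^{\frac p2}\Big]\le C\norm{u_0}_{1,2}^p\quad\text{for all}\quad p\in[2,\infty).
\end{equation}
The constant $C$ depends only on $p$, $T$, $L$, and $\sum_k\lambda_k^2$.
\end{theorem}

The proof is completed in \S\ref{sec:limit}.

\subsection{Projection of the dynamics}
For $N\in\N$, let $\Pi_N$ be the orthogonal projection of $L^2(\TT)$ onto $V_N:=\operatorname{span}\{e_k\colon\abs k\le N\}$. It commutes with $\partial_x$. The approximate solution $u_N$ is defined by the It\^o equation in $V_N$
\begin{equation}\label{scheme}
\dd u_N=-\partial_x\Pi_N\left(J(u_N)-Ku_N\right)\dd t+\sum_{k\in\Z}\Pi_NB_ku_N\,\dd\beta^k,\qquad u_N(0)=\Pi_Nu_0.
\end{equation}
For $v\in V_N$ we have $J(v)=(v^+)^2\partial_x^3v$, and $\Pi_NB_kv=0$ if $\abs k>2N$. Hence \eqref{scheme} is a finite system with locally Lipschitz coefficients and finitely many driving processes. It has a unique strong solution up to an explosion time.

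\subsection{Outline}
In \S\ref{sec:deterministic} we show that the flux is stable under uniform convergence with bounded dissipation (cf.~Lemma~\ref{lem:flux}). In \S\ref{sec:stochastic} we bound the energy produced by the noise (cf.~Lemma~\ref{lem:energy}) and prove that solutions of \eqref{stfe_plus} stay nonnegative (cf.~Proposition~\ref{prop:sign}). Uniform estimates for \eqref{scheme} are derived in \S\ref{sec:bounds}, and the limit $N\to\infty$ is taken in \S\ref{sec:convergence}. The scope of the method is discussed in \S\ref{sec:conclude}.

\subsection{Notation and conventions}
\subsubsection*{Function spaces}
We write $(\cdot,\cdot)_2$ and $\norm\cdot_2$ for the inner product and norm of $L^2(\TT)$, and $\norm\cdot_\infty$ for the supremum norm on $\TT$. The norm of $H^1(\TT)$ is given by $\norm v_{1,2}^2:=\norm v_2^2+\norm{\partial_xv}_2^2$, and $\norm\cdot_{-1,2}$ is the dual norm on $H^{-1}(\TT)$. Spaces $C^0$ of continuous functions carry the supremum norm. Integrals in $x$ extend over $\TT$, and sums in $k$ over $\Z$, unless stated otherwise.

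\subsubsection*{Energy}
On $H^1(\TT)$ we also use
\[
\ip vw:=(\partial_xv,\partial_xw)_2+(v,1)_2\,(w,1)_2\quad\text{and}\quad\cE(v):=\ip vv.
\]
By Poincar\'e's inequality, $\cE(v)$ is comparable to $\norm v_{1,2}^2$. The projection $\Pi_N$ is orthogonal for both inner products on $H^1(\TT)$.

\subsubsection*{Constants}
Constants $C$ depend only on $T$, $L$, $\sum_k\lambda_k^2$, and the moment exponent in use. Constants $C_0$ may also depend on $u_0$ and on a fixed test function. Neither depends on $N$.

\section{Deterministic dynamics: stability of the flux}\label{sec:deterministic}
The following lemma is all we need in order to pass to the limit in the fourth-order term.

\begin{lemma}[weak convergence of the flux]\label{lem:flux}
Suppose that $v_N\in C^0([0,T];H^3(\TT))$ converge to $v$ uniformly on $Q_T$ and that $\ell:=\liminf_{N\to\infty}D(v_N)<\infty$. Then $\partial_x^3v\in L^2(\{v>r\})$ for all $r>0$, $D(v)\le\ell$, and $J(v_N)\rightharpoonup J(v)$ in $L^2(Q_T)$ along a subsequence.
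\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:flux}]
Set $g_N:=v_N^+\partial_x^3v_N$, so that $\norm{g_N}_{L^2(Q_T)}^2=D(v_N)$. Along a subsequence, $g_N\rightharpoonup g$ in $L^2(Q_T)$ with $\norm g_{L^2(Q_T)}^2\le\ell$. On $\{v>r\}$ we have $v_N>r/2$ for large $N$, and $1/v_N\to1/v$ uniformly. Therefore
\[
\partial_x^3v_N=g_N/v_N\rightharpoonup g/v\quad\text{in}\quad L^2(\{v>r\}).
\]
Since also $\partial_x^3v_N\to\partial_x^3v$ in distributions, $\partial_x^3v=g/v$ on $\{v>0\}$. This proves the first two claims. Finally, $v_N^+\to v^+$ uniformly, so that $J(v_N)=v_N^+g_N\rightharpoonup v^+g=J(v)$.
\end{proof}

\section{Stochastic dynamics: energy and sign}\label{sec:stochastic}
In the energy balance, the second derivatives coming from the It\^o correction cancel against those coming from the quadratic variation.

\begin{lemma}[energy production]\label{lem:energy}
For $v\in C^\infty(\TT)$ and $k\in\Z$,
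\begin{equation}\label{production}
\abs{\ip v{B_kv}}\le C\lambda_k\,\cE(v)\quad\text{and}\quad\abs{\ip v{B_k^2v}+\cE(B_kv)}\le C\lambda_k^2\,\cE(v).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
We drop the index $k$ and write primes for $\partial_x$. The function $Bv$ has mean zero, and $(Bv)'=\sigma v''+2\sigma'v'+\sigma''v$. For smooth $w$, integrating the term $\sigma(v'w')'$ by parts gives
\[
\ip{Bv}w+\ip v{Bw}=\int\left(3\sigma'v'w'+\sigma''(vw)'\right)\dd x.
\]
The choice $w=v$ and \eqref{sigma} yield the first estimate. Now choose $w=Bv$ and integrate the terms $3\sigma\sigma'v'v''$ and $\sigma''(vw)'$ by parts. The result is
\[
\cE(Bv)+\ip v{B^2v}=\int\Big(\big(6(\sigma')^2-\tfrac32(\sigma\sigma')'\big)(v')^2+\big(3\sigma'\sigma''-\sigma\sigma'''\big)vv'-\sigma'\sigma'''v^2\Big)\dd x.
\]
By \eqref{sigma}, each of the three coefficients is bounded by $C\lambda_k^2$.
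\end{proof}

The next statement is the reason why the sign of $u_N$ does not matter. It concerns an arbitrary flux $F$ and an arbitrary stochastic basis carrying the Wiener processes $\beta^k$.

\begin{proposition}[nonnegativity]\label{prop:sign}
Let $u$ be an adapted process with paths in $C^0(Q_T)$, and let $F$ be a progressively measurable $L^2(\TT)$-valued process, such that $\EE S(u)^4+\EE\norm F_{L^2(Q_T)}^2<\infty$. Suppose that $u(0)\ge0$ and
\begin{equation}\label{transport}
\dd u=-\partial_x(F-Ku)\,\dd t+\sum_kB_ku\,\dd\beta^k
\end{equation}
when tested against smooth functions. If, almost surely, $F=0$ almost everywhere on $\{u<0\}$, then $u\ge0$ in $Q_T$, almost surely.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:sign}]
The function $G(r):=\max\{-r,0\}^3$ belongs to $C^2(\R)$ and satisfies
\begin{equation}\label{homogeneous}
rG''(r)=2G'(r)\quad\text{and}\quad r^2G''(r)=6G(r).
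\end{equation}
By \eqref{transport}, $\Pi_nu$ is a continuous semimartingale in the finite-dimensional space $V_n$. We apply It\^o's formula to $\int G(\Pi_nu)\,\dd x$. Since $\norm{\Pi_nu}_\infty\le C\norm{\Pi_nu}_{1,2}\le CS(u)$, the stochastic integral has quadratic variation at most $CS(u)^6$ by \eqref{bounded}. The square root of this bound is integrable, so the stochastic integral has mean zero. Thus
\begin{align*}
&\EE\int G(\Pi_nu(t))\,\dd x-\EE\int G(\Pi_nu(0))\,\dd x\\
&\quad=\EE\int_0^t\!\int G''(\Pi_nu)\Big[(\Pi_n\partial_xu)\,\Pi_n(F-Ku)+\frac12\sum_k(\Pi_nB_ku)^2\Big]\dd x\,\dd s.
\end{align*}
Let $n\to\infty$. For fixed $\omega$ and $s$, we have $\Pi_nu\to u$ in $H^1(\TT)$, hence uniformly, and the square bracket converges in $L^1(\TT)$ by \eqref{bounded}. The integrals in $x$ are bounded by $CS(u)^3$ on the left and by $CS(u)^2\left(S(u)+\norm{F(s)}_2\right)$ on the right. Dominated convergence and $G(u(0))=0$ give
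\[
\EE\int G(u(t))\,\dd x=\EE\int_0^t\!\int G''(u)\Big[F\,\partial_xu+\frac12\sum_k(B_ku)\left(B_ku-\sigma_k\partial_xu\right)\Big]\dd x\,\dd s.
\]
Here $G''(u)F=0$, because the first factor vanishes on $\{u\ge0\}$ and the second on $\{u<0\}$. Moreover, $B_ku-\sigma_k\partial_xu=\sigma_k'u$, so by \eqref{homogeneous} the $k$-th term contributes
\[
\int\left(3(\sigma_k')^2G(u)+\sigma_k\sigma_k'\,\partial_x(G(u))\right)\dd x=\int\left(3(\sigma_k')^2-(\sigma_k\sigma_k')'\right)G(u)\,\dd x\le C\lambda_k^2\int G(u)\,\dd x.
\]
Gr\"onwall's lemma yields $\EE\int G(u(t))\,\dd x=0$ for every $t$. The claim follows by continuity of $u$.
\end{proof}

\section{Uniform bounds and regularity in time of approximate solutions}\label{sec:bounds}

\begin{proposition}[energy estimate]\label{prop:energy}
The solution of \eqref{scheme} exists on $[0,T]$, and
\begin{equation}\label{apriori}
\EE\left[S(u_N)^p+D(u_N)^{\frac p2}\right]\le C\norm{u_0}_{1,2}^p\quad\text{for all}\quad p\in[2,\infty).
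\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
For $v\in V_N$ we have
\[
\ip v{\partial_x\Pi_NJ(v)}=\norm{v^+\partial_x^3v}_2^2,\qquad2\ip v{\partial_x\Pi_NKv}=\sum_k\ip v{B_k^2v},\qquad\cE(\Pi_NB_kv)\le\cE(B_kv).
\]
For $R>\cE(u_0)$, let $\tau_R$ be the first time at which $\cE(u_N)$ reaches $R$. It\^o's formula and the second estimate in \eqref{production} give, for $t\le\tau_R\wedge T$,
\[
\cE(u_N(t))+2\int_0^t\norm{u_N^+\partial_x^3u_N}_2^2\dd s\le\cE(u_0)+C\int_0^t\cE(u_N)\,\dd s+2\sum_k\int_0^t\ip{u_N}{B_ku_N}\dd\beta^k.
\]
The process
\[
Y(t):=\sup_{s\le t\wedge\tau_R}\cE(u_N(s))+\int_0^{t\wedge\tau_R}\norm{u_N^+\partial_x^3u_N}_2^2\dd s
\]
is bounded for fixed $N$ and $R$. Let $q\ge2$. The Burkholder--Davis--Gundy inequality, the first estimate in \eqref{production}, and H\"older's inequality imply
\[
\EE Y(t)^q\le C\cE(u_0)^q+C\,\EE\Big(\int_0^tY(s)^2\,\dd s\Big)^{\frac q2}\le C\cE(u_0)^q+C\int_0^t\EE Y(s)^q\,\dd s.
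\]
By Gr\"onwall's lemma, $\EE Y(T)^q\le C\cE(u_0)^q$. In particular, $\PP\{\tau_R\le T\}\le C_0R^{-q}$, which excludes explosion on $[0,T]$. Letting $R\to\infty$ proves \eqref{apriori} for $p=2q\ge4$. The case $p\in[2,4)$ follows from the case $p=4$ by Jensen's inequality.
\end{proof}

\begin{proposition}[regularity in time]\label{prop:time}
For $p\in[2,\infty)$ and $s,t\in[0,T]$,
\begin{equation}\label{increments}
\EE\norm{u_N(t)-u_N(s)}_\infty^p\le C_0\abs{t-s}^{\frac p8}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:time}]
Put $w:=u_N(t)-u_N(s)$, and note that $\norm{\partial_x\Pi_Nf}_{-1,2}\le\norm f_2$. We estimate the drift in \eqref{scheme} by the Cauchy--Schwarz inequality in time, and the martingale by the Burkholder--Davis--Gundy inequality in the Hilbert space $H^{-1}(\TT)$. With \eqref{bounded}, \eqref{flux_bound}, and \eqref{apriori}, this gives
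\[
\EE\norm w_{-1,2}^p\le C\abs{t-s}^{\frac p2}\,\EE\left[\norm{J(u_N)}_{L^2(Q_T)}^p+S(u_N)^p\right]\le C_0\abs{t-s}^{\frac p2}.
\]
Since $\norm w_\infty^2\le C\norm w_2\norm w_{1,2}$ and $\norm w_2^2\le\norm w_{-1,2}\norm w_{1,2}$, H\"older's inequality and \eqref{apriori} yield
\[
\EE\norm w_\infty^p\le C\left(\EE\norm w_{-1,2}^p\right)^{\frac14}\left(\EE\norm w_{1,2}^p\right)^{\frac34}\le C_0\abs{t-s}^{\frac p8}.\qedhere
\]
\end{proof}

\section{Convergence of the Galerkin scheme}\label{sec:convergence}

\subsection{Tightness and properties of the limit}
We use two classical results; see \cite[\S1.4]{Ku} for the first and \cite[\S\S8.5--8.6]{B} for the second.

\begin{theorem}[Kolmogorov; Prokhorov and Skorokhod]\label{th:classical}\leavevmode
\begin{enumerate}
\item[(a)] Let $X_N$ be continuous real-valued random fields on a compact rectangle $Q\subset\R^2$. Suppose there are $p\ge\alpha>2$ and $A<\infty$ such that $\EE\abs{X_N(z)}^p\le A$ and $\EE\abs{X_N(z)-X_N(z')}^p\le A\abs{z-z'}^\alpha$ for all $N$ and $z,z'\in Q$. Then the laws of the $X_N$ are tight on $C^0(Q)$.
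\item[(b)] Every tight sequence of Borel probability measures on a Polish space has a subsequence whose members are the laws of an almost surely convergent sequence of random variables on $[0,1]$, equipped with Lebesgue measure.
\end{enumerate}
\end{theorem}

We have $\abs{u_N(t,x)-u_N(t,y)}\le S(u_N)\abs{x-y}^{1/2}$. Together with \eqref{apriori} and \eqref{increments}, this shows that (a) applies to $u_N$ on $[0,T]\times[0,L]$ with $p=24$ and $\alpha=3$. The law of $\beta$ does not depend on $N$, so the pairs $(u_N,\beta)$ are tight in the Polish space
\[
\cX:=C^0(Q_T)\times C^0([0,T])^\Z.
\]
Let $([0,1],\tilde\cF,\tilde\PP)$ be the unit interval with the completed Lebesgue measure. By (b), it carries random variables such that, along a subsequence which we do not relabel,
\begin{equation}\label{representation}
(\tilde u_N,\tilde\beta_N)\text{ has the law of }(u_N,\beta)\quad\text{and}\quad(\tilde u_N,\tilde\beta_N)\to(\tilde u,\tilde\beta)\text{ in }\cX,\text{ almost surely.}
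\end{equation}
The subspace $C^0([0,T];V_N)$ is closed in $C^0(Q_T)$, and $S$, $D$, and $J$ are continuous on it, the last with values in $L^2(Q_T)$. Hence $\tilde u_N$ lies in this subspace almost surely and satisfies \eqref{apriori} and \eqref{increments}. Let $(\tilde\cF_t)$ be the completed right-continuous filtration generated by $(\tilde u,\tilde\beta)$.

\begin{proposition}[properties of the limit]\label{prop:limit}
The $\tilde\beta^k$ are independent standard $(\tilde\cF_t)$-Wiener processes. The process $\tilde u$ has properties {\rm(i)} and {\rm(ii)} of Definition~\ref{def:solution}, and $J(\tilde u)$ has a progressively measurable version. Estimates \eqref{apriori} and \eqref{increments} hold with $\tilde u$ in place of $u_N$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
The family $\tilde\beta$ has the law of $\beta$. For $s<T$, the increments $(\tilde\beta_N(t)-\tilde\beta_N(s))_{t\ge s}$ are independent of $(\tilde u_N,\tilde\beta_N)|_{[0,s]}$ by equality of laws. Independence passes to the limit in \eqref{representation}. Using this at time $s+h$ and letting $h\searrow0$, we see that $(\tilde\beta(t)-\tilde\beta(s))_{t\ge s}$ is independent of $\tilde\cF_s$. This proves the first claim.

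By \eqref{apriori} and Fatou's lemma, the lower limits of $S(\tilde u_N)$ and $D(\tilde u_N)$ are almost surely finite. We apply Lemma~\ref{lem:flux} path by path and use that $S$ is lower semicontinuous on $C^0(Q_T)$. Almost surely, this gives $\partial_x^3\tilde u\in L^2(\{\tilde u>r\})$ for all $r>0$, $J(\tilde u)\in L^2(Q_T)$, and
\begin{equation}\label{lsc}
S(\tilde u)\le\liminf_{N\to\infty}S(\tilde u_N),\qquad D(\tilde u)\le\liminf_{N\to\infty}D(\tilde u_N).
\end{equation}
We set $\tilde u:=0$ on the exceptional null set. A path that is bounded in $H^1(\TT)$ and continuous in $C^0(\TT)$ is weakly continuous in $H^1(\TT)$, so (i) holds.

The Fourier coefficients of $\tilde u$ are adapted. Hence $\tilde u$ is adapted in $H^1(\TT)$ and $\partial_x^3\tilde u$ in $H^{-2}(\TT)$, which completes (ii). If $(\rho_n)$ is a standard mollifier in $x$, the fields $\ind_{\{\tilde u>0\}}\partial_x^3(\rho_n*\tilde u)$ are progressively measurable. By Lebesgue's differentiation theorem they converge to $\ind_{\{\tilde u>0\}}\partial_x^3\tilde u$ almost everywhere in $Q_T$. Thus this function and $J(\tilde u)$ have progressively measurable versions, and $D(\tilde u)$ is a random variable. Both estimates now follow from \eqref{representation}, \eqref{lsc}, and Fatou's lemma.
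\end{proof}

\subsection{Recovering the equation}\label{sec:limit}

\begin{lemma}[weak formulation]\label{lem:weak}
The pair $(\tilde u,\tilde\beta)$ has property {\rm(iii)} of Definition~\ref{def:solution}.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:weak}]
Fix $t\in[0,T]$ and a trigonometric polynomial $\varphi$, and put
\[
M(v):=(v(t)-u_0,\varphi)_2-\int_0^t\left(J(v)-Kv,\partial_x\varphi\right)_2\dd s,\qquad I(v,b):=-\sum_k\int_0^t(\sigma_kv,\partial_x\varphi)_2\,\dd b^k.
\]
The It\^o integral $I(v,b)$ will be used only for $(v,b)=(u_N,\beta)$ and $(v,b)=(\tilde u,\tilde\beta)$. As soon as $\varphi\in V_N$, testing \eqref{scheme} gives $M(u_N)=I(u_N,\beta)$. We claim that $M(\tilde u)=I(\tilde u,\tilde\beta)$ almost surely.

With $t_j:=jt/n$, the Riemann sum
\[
I_n(v,b):=-\sum_{\abs k\le n}\sum_{j=0}^{n-1}\left(\sigma_kv(t_j),\partial_x\varphi\right)_2\left(b^k(t_{j+1})-b^k(t_j)\right)
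\]
is a continuous function on $\cX$. Both $u_N$ and $\tilde u$ satisfy \eqref{apriori} and \eqref{increments} with $p=2$, so It\^o's isometry gives
\[
\EE\abs{M(u_N)-I_n(u_N,\beta)}^2+\tilde\EE\big\lvert I(\tilde u,\tilde\beta)-I_n(\tilde u,\tilde\beta)\big\rvert^2\le C_0\Big(n^{-\frac14}+\sum_{\abs k>n}\lambda_k^2\Big)=:\eps_n^2.
\]
The first expectation depends only on the law of $(u_N,\beta)$, so this pair may be replaced by $(\tilde u_N,\tilde\beta_N)$. For fixed $n$ we have $I_n(\tilde u_N,\tilde\beta_N)\to I_n(\tilde u,\tilde\beta)$ almost surely. Consequently,
\[
\limsup_{N\to\infty}\tilde\EE\left[1\wedge\big\lvert M(\tilde u_N)-I(\tilde u,\tilde\beta)\big\rvert\right]\le2\eps_n\quad\text{for every}\quad n\in\N.
\]
Since $\eps_n\to0$, it follows that $M(\tilde u_N)\to I(\tilde u,\tilde\beta)$ in probability, and hence almost surely along a subsequence.

Fatou's lemma, applied along this subsequence, shows that $\liminf D(\tilde u_N)<\infty$ almost surely. For almost every $\omega$, Lemma~\ref{lem:flux} therefore provides a further subsequence, depending on $\omega$, along which $J(\tilde u_N)\rightharpoonup J(\tilde u)$ in $L^2(Q_T)$. The other terms of $M$ are continuous under uniform convergence, because $(Kv,\partial_x\varphi)_2=-(v,K\partial_x\varphi)_2$. So the convergent sequence $M(\tilde u_N(\omega))$ has a subsequence with limit $M(\tilde u(\omega))$. This proves the claim.

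Finally, we apply the claim to all rational $t$ and all $\varphi=e_m$, $m\in\Z$. It shows that the continuous $H^{-1}(\TT)$-valued processes
\[
\tilde u(t)-u_0+\partial_x\int_0^t\left(J(\tilde u)-K\tilde u\right)\dd s\quad\text{and}\quad\sum_k\int_0^tB_k\tilde u\,\dd\tilde\beta^k
\]
are indistinguishable, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{prop:limit} and Lemma~\ref{lem:weak}, the pair $(\tilde u,\tilde\beta)$ satisfies Definition~\ref{def:solution} and estimate \eqref{main_estimate}. By \eqref{flux_bound} and \eqref{main_estimate}, the processes $\tilde u$ and $F:=J(\tilde u)$ have the moments required in Proposition~\ref{prop:sign}, and \eqref{weak} is the tested form of \eqref{transport}. We have $\tilde u(0)=u_0\ge0$, and $J(\tilde u)$ vanishes on $\{\tilde u<0\}$ by definition. Hence $\tilde u\ge0$ in $Q_T$, almost surely.
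\end{proof}

\section{Concluding remarks}\label{sec:conclude}
The order of the two main steps matters. The computation in Proposition~\ref{prop:sign} is not available for $u_N$, because the projected flux $\Pi_NJ(u_N)$ need not vanish where $u_N$ is negative. It becomes available in the limit, where it requires only the regularity supplied by the energy estimate.

The argument has two restrictions. The linearity of the noise is used in Lemma~\ref{lem:energy}; for nonlinear noise, the energy estimate in \cite{DGGG} is closed with the help of the entropy. The space dimension enters through the embedding $H^1(\TT)\hookrightarrow C^0(\TT)$, on which the uniform convergence in Lemma~\ref{lem:flux} rests. Finally, Theorem~\ref{th:main} makes no assertion about the contact angle, and we do not know whether the limits of \eqref{scheme} satisfy the $\alpha$-entropy estimates of \cite{GK,S}.

\begin{thebibliography}{99}

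\bibitem{AS} A.~Agresti and M.~Sauerbrey. Well-posedness of the stochastic thin-film equation with an interface potential. arXiv:2403.12652.

\bibitem{BBD} E.~Beretta, M.~Bertsch, and R.~Dal Passo. Nonnegative solutions of a fourth-order nonlinear degenerate parabolic equation. \emph{Arch. Rational Mech. Anal.}, 129:175--200, 1995.

\bibitem{BF} F.~Bernis and A.~Friedman. Higher order nonlinear degenerate parabolic equations. \emph{J. Differential Equations}, 83:179--206, 1990.

\bibitem{BP} A.~L. Bertozzi and M.~Pugh. The lubrication approximation for thin viscous films: regularity and long-time behavior of weak solutions. \emph{Comm. Pure Appl. Math.}, 49:85--123, 1996.

\bibitem{B} V.~I. Bogachev. \emph{Measure Theory}, Vol.~II. Springer, 2007.

\bibitem{DGGG} K.~Dareiotis, B.~Gess, M.~V. Gnann, and G.~Gr\"un. Non-negative martingale solutions to the stochastic thin-film equation with nonlinear gradient noise. \emph{Arch. Ration. Mech. Anal.}, 242:179--234, 2021. arXiv:2012.04356.

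\bibitem{DGGS} K.~Dareiotis, B.~Gess, M.~V. Gnann, and M.~Sauerbrey. Solutions to the stochastic thin-film equation for initial values with non-full support. \emph{Trans. Amer. Math. Soc.}, 379:2343--2383, 2026.

\bibitem{DMS} B.~Davidovitch, E.~Moro, and H.~A. Stone. Spreading of viscous fluid drops on a solid substrate assisted by thermal fluctuations. \emph{Phys. Rev. Lett.}, 95:244505, 2005.

\bibitem{FG} J.~Fischer and G.~Gr\"un. Existence of positive solutions to stochastic thin-film equations. \emph{SIAM J. Math. Anal.}, 50:411--455, 2018.

\bibitem{GGK} M.~Gerencs\'er, I.~Gy\"ongy, and N.~Krylov. On the solvability of degenerate stochastic partial differential equations in Sobolev spaces. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 3:52--83, 2015.

\bibitem{GG} B.~Gess and M.~V. Gnann. The stochastic thin-film equation: existence of nonnegative martingale solutions. \emph{Stochastic Process. Appl.}, 130:7260--7302, 2020. arXiv:1904.08951.

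\bibitem{GK} G.~Gr\"un and L.~Klein. Zero-contact angle solutions to stochastic thin-film equations. \emph{J. Evol. Equ.}, 22, 2022. arXiv:2110.11884.

\bibitem{GMR} G.~Gr\"un, K.~Mecke, and M.~Rauscher. Thin-film flow influenced by thermal noise. \emph{J. Stat. Phys.}, 122:1261--1291, 2006.

\bibitem{KMMS} O.~Kapustyan, O.~Martynyuk, O.~Misiats, and O.~Stanzhytskyi. Long time behavior of stochastic thin film equation. arXiv:2604.10010.

\bibitem{K} N.~V. Krylov. A relatively short proof of It\^o's formula for SPDEs and its applications. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 1:152--174, 2013.

\bibitem{Ku} H.~Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.

\bibitem{S} M.~Sauerbrey. Martingale solutions to the stochastic thin-film equation in two dimensions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 60, 2024. arXiv:2108.05754.

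\bibitem{Sk} A.~V. Skorokhod. \emph{Studies in the Theory of Random Processes}. Addison-Wesley, 1965.

\bibitem{Y} J.~Yin. On the existence of nonnegative continuous solutions of the Cahn--Hilliard equation. \emph{J. Differential Equations}, 97:310--327, 1992.

\bibitem{YL} J.~Yin and C.~Liu. Radial symmetric solutions of the Cahn--Hilliard equation with degenerate mobility. \emph{Electron. J. Qual. Theory Differ. Equ.}, 2001(2):1--14, 2001.

\end{thebibliography}

\end{document}
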